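\documentclass{amsart}
\usepackage{amsmath, amssymb}

\newcommand{\cO}{{\mathcal O}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\Aff}{{\mathbb A}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\Qb}{{\overline{\mathbb Q}}}
\newcommand{\Fb}{{\overline{\mathbb F}}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}

\begin{document}

\title{Units on covers of punctured curves over number fields}
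\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Landesman and Poonen conjectured that every curve of genus at least two
over $\Qb$ can be punctured at an algebraic point so that no connected
finite \'etale cover has a nonconstant unit. We prove this for Galois covers
of prime power degree, for all primes at once, and for covers which are
unramified at the puncture and whose groups have a nilpotent subgroup of
bounded index.
\end{abstract}

\maketitle

\section{Introduction}

A theorem of Bilu~\cite[Theorem~E]{Bi}, extending Baker's method, says that
the integral points of an affine curve can be determined effectively if
some connected finite \'etale cover of the curve carries two units which are
multiplicatively independent modulo constants. No affine curve of genus at
least two over $\Qb$ is known to escape this criterion. Landesman and
Poonen~\cite{LP} conjecture that many do: on every smooth projective curve $X$
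of genus at least two over $\Qb$ there should be a point $x \in X(\Qb)$ such
that no connected finite \'etale cover of $X \setminus \{x\}$ has even one
nonconstant unit. They prove this with $\CC$ in place of $\Qb$. Over $\Qb$
they show that, for each fixed finite group $G$, the points $x$ for which some
$G$-cover has a nonconstant unit are of bounded height. The bound depends on
$G$, so this disposes of only finitely many groups at a time.

We produce algebraic points which work for several infinite classes of groups
simultaneously, among them all abelian groups and all groups of prime power
order. We do not prove the whole conjecture. For instance, we do not treat
general solvable covers, or general nilpotent covers ramified at~$x$.

Several ingredients are due to others. Lemma~\ref{residue} is a
cohomological form of the intersection computation in~\cite{LP}. The use of
the Frattini subgroup to specialize a virtually pro-$\ell$ monodromy group
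comes from Serre~\cite[\S 10.6]{Se}, and it was applied to fundamental groups
of curves by Matsumoto~\cite{Ma} and Hoshi~\cite{Ho}. Part (c) of our theorem
is a direct combination of these two ideas. The main work lies in parts (a)
and (b), where the Frattini subgroups are not open. There we use Kummer
theory in the manner of Bashmakov and Ribet~\cite{Ri}, together with
Silverman's principle that a point generating a field of large discriminant has
large height~\cite{Si}. Our last step is a variant modulo $p$ of Coleman's idea
that differentials control the ramification of torsion points on
curves~\cite{Co}.

\section{Statement of the main theorem}

Throughout, $X$ is a smooth projective connected curve of genus $g \geq 2$ over
$\Qb$.

\begin{Def}
A \emph{cover} of $X \setminus \{x\}$ is a finite \'etale morphism
$V \to X \setminus \{x\}$ over $\Qb$ with $V$ connected. It is
\emph{unramified} if it extends to a finite \'etale cover of $X$. It
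\emph{has a unit} if there is a nonconstant morphism $V \to \Gm$.
\end{Def}

Thus $V$ has a unit exactly when some nonzero divisor supported on its punctures
is torsion in the Picard group of its smooth completion. If $V$ has a unit, so
does every cover dominating $V$.

\begin{thm}
\label{main}
For every $d \geq 1$ there are infinitely many $x \in X(\Qb)$ with the following
property. Let $V \to X \setminus \{x\}$ be a Galois cover with group $G$, and
let $H \leq G$ have index at most $d$. Then $V$ has no unit in each of the
following cases:
\begin{itemize}
\item[(a)] $H$ is nilpotent and $V$ is unramified;
\item[(b)] $H$ has prime power order and $V/H$ is unramified;
\item[(c)] $H$ is an $\ell$-group for a prime $\ell \leq d$.
\end{itemize}
\end{thm}

\begin{cor}
For infinitely many $x \in X(\Qb)$, no Galois cover of $X \setminus \{x\}$ whose
group has prime power order, or is nilpotent of class at most two, has a unit.
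\end{cor}
\begin{proof}
The first case is (b) with $H = G$. In the second, a loop around $x$ is a product
of commutators, so the inertia group $I$ is central and fixes every puncture of
$V$. The norm of a nonconstant unit from $V$ to the unramified cover $V/I$ is
therefore nonconstant, and (a) applies.
\end{proof}

\section{The proof}

We first fix some notation. Let $C \to X$ be the \'etale Galois cover defined by
the intersection of all open subgroups of index at most $d$ in $\pi_1(X_\Qb)$.
Let $g_C$ be its genus and $J$ its Jacobian. Choose a number field $k$ over which
$X$, $C$, the deck transformations, and a point $c_0 \in C$ are defined. From now
on $X$, $C$ and $J$ denote these models, $x_0$ is the image of $c_0$, and
$G_E = \Gal(\Qb/E)$ for $E \subseteq \Qb$. We construct $x$ as the image of a
point $c \in C(\Qb)$. We write $D_c \leq \pi_1(C)$ for the image of $G_{k(c)}$,
which is defined up to conjugacy.

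Call a prime of $k$ \emph{good} if it is unramified over $\QQ$ and both $X$ and $C$
have good reduction there. Fix good primes $\fp$ and $\fp'$ with distinct residue
characteristics $p, p' > 2g_C$. Neither $p$ nor $p'$ divides
$\deg(C/X) = (g_C-1)/(g-1)$. Let $K$ and $K'$ be the maximal unramified extensions
of $k_\fp$ and $k_{\fp'}$. Finally, fix a prime $r > 2g_C$ which does not divide
$pp'\,|\GL_{2g_C}(\FF_{p'})|$.

\subsection{Units and monodromy}

Let $W = (X \times X) \setminus \Delta$, where $\Delta$ is the diagonal. The first
projection $W \to X$ has fibres $X \setminus \{x\}$ and gives an exact sequence
$$1 \to F \to \pi_1(W) \to \pi_1(X) \to 1,$$
and likewise over $\Qb$, where $F$ is the fundamental group of a geometric fibre.

\begin{lem}
\label{residue}
Let $F_1 \leq F$ be open and normal in $\pi_1(W_\Qb)$. If
$\kappa \in \Hom(F_1,\QQ_\ell)$ is fixed by an open subgroup of $\pi_1(W_\Qb)$,
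then $\kappa$ has residue zero at every puncture.
\end{lem}
\begin{proof}
We work over $\CC$. Shrink the open subgroup so that it meets $F$ inside $F_1$, and
let $S$ be the normalization of $X \times X$ in the corresponding cover of $W$.
Near $\Delta$ this cover has the form $(z,w) \mapsto (z,z+w^e)$. So $S$ is smooth,
and $\Delta$ pulls back to $\sum e_iB_i$ with the $B_i$ smooth and disjoint. Hence
$$e_iB_i^2 = \deg(B_i/\Delta)\,(2-2g) < 0.$$
The Stein factorization $S \to M$ of the first projection is smooth, with connected
fibres transverse to the $B_i$. Let $E$ be the fibre over some $m \in M$. A rational
relation $\sum a_i[B_i] + a[E] = 0$ in $H^2(S,\QQ)$ gives
$\sum a_i^2B_i^2 = a^2E^2 = 0$, and so is trivial. The classes $[B_i]$ and $[E]$ are
therefore linearly independent over $\QQ_\ell$ as well.

Now $S^\circ = S \setminus (E \cup \bigcup B_i)$ is a fibre bundle over
$M \setminus \{m\}$, which has the homotopy type of a graph. By the Leray spectral
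sequence, the monodromy invariant class defined by $\kappa$ on a fibre extends to a
class in $H^1(S^\circ,\QQ_\ell)$. By the Gysin sequence its residues $a_i$ and $a$
along the $B_i$ and $E$ satisfy $\sum a_i[B_i] + a[E] = 0$. So every $a_i$ vanishes.
\end{proof}

Let $\ell$ be a prime and let $F_0 \leq F$ be open and normal in $\pi_1(W)$. Let $N$
be the kernel of the map from $F_0$ to its maximal pro-$\ell$ quotient. The outer
action and the cyclotomic character define a homomorphism
$$\pi_1(C) \to \Out(F/N) \times \ZZ_\ell^\times.$$
We call its image $\Gamma(\ell,F_0)$, and we call the image of $\pi_1(C_\Qb)$ the
\emph{geometric part}.

The group $\Gamma(\ell,F_0)$ is virtually pro-$\ell$, because $\Aut(F/N)$
is~\cite[Chapter~5]{DDMS}. By the specialization theory of the tame fundamental
group~\cite[XIII]{SGA1}, the homomorphism factors through the fundamental group of
the smooth model of $C$ over the good primes not dividing $\ell\,[F:F_0]$. A scheme
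of finite type over $\ZZ[1/\ell]$ has finite $H^1(-,\FF_\ell)$. So
$\Gamma(\ell,F_0)$ is topologically finitely generated, and its Frattini subgroup is
open~\cite[\S 10.6]{Se}.

\begin{lem}
\label{full}
Suppose that the image of $D_c$ in $\Gamma(\ell,F_0)$ contains the geometric part.
Let $V$ be a Galois cover of $X \setminus \{x\}$ such that the image of $F_0$ in its
group is an $\ell$-group. Then $V$ has no unit.
\end{lem}
\begin{proof}
Enlarging $V$, we may assume that it corresponds to a subgroup $F_1 \leq F_0$ of
$\ell$-power index which is normal in $\pi_1(W)$. Then $N \leq F_1$, and $N$ has no
nontrivial pro-$\ell$ quotient. So $\pi_1(W)$ acts on $\Hom(F_1,\ZZ_\ell(1))$ through
its image in $\Aut(F/N) \times \ZZ_\ell^\times$.

The fundamental group of $X \setminus \{x\}$ over $k(c)$ is the preimage of $D_c$ in
$\pi_1(W)$. By hypothesis, its image in $\Aut(F/N) \times \ZZ_\ell^\times$ contains
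the image of an open subgroup of $\pi_1(W_\Qb)$. Any $u \in \cO(V)^\times$ is defined
over a number field, so its Kummer class in $\Hom(F_1,\ZZ_\ell(1))$ is fixed by an
open subgroup of that fundamental group. It is therefore fixed by an open subgroup of
$\pi_1(W_\Qb)$. Its residues are the orders of $u$ at the punctures, so $u$ is
constant by Lemma~\ref{residue}.
\end{proof}

We use two choices of $F_0$. Let $F_d$ be the intersection of all open subgroups of
index at most $d$ in $F$. Let $F_C$ be the preimage of $\pi_1(C_\Qb)$ under the map
$F \to \pi_1(X_\Qb)$ induced by the second projection.

\subsection{Admissible points}

For a point $a \in A(E)$ of an abelian variety, $\delta_\ell(a) \in H^1(E,A[\ell])$
denotes its Kummer class. It vanishes exactly when $a \in \ell A(E)$. Over an extension
of $E(A[\ell])$ it becomes a homomorphism to $A[\ell]$.

\begin{Def}
Let $c \in C(\Qb)$ have degree $b \geq 5$ over $k$, with conjugates
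$c = c_1, c_2, \ldots, c_b$, and let $L = k(c_1,\ldots,c_b)$. We call $c$
\emph{admissible} if the following hold.
\begin{itemize}
\item[(A1)] $\Gal(L/k) = S_b$, and $L \cap k(J[\ell^\infty]) = k$ for every prime $\ell$.
\item[(A2)] For some $k$-embedding $\Qb \to \overline{K}$, the point $c$ is rational
over $K(\varpi)$, where $\varpi^r = p$, and its reduction modulo $\varpi^2$ is a nonzero
tangent vector to the special fibre of $C$.
\item[(A3)] The ramification index of $L/k$ at $\fp'$ is divisible by $r$.
\item[(A4)] For every prime $\ell$ and every nonzero quotient $Q$ of the $G_k$-module
$J[\ell]$, the image of $\delta_\ell(c_1-c_2)$ in $H^1(L,Q)$ is nonzero.
\end{itemize}
\end{Def}

\begin{lem}
\label{exist}
There are infinitely many admissible points $c$ for which $D_c$ maps onto
$\Gamma(\ell,F_d)$ for every prime $\ell \leq d$.
\end{lem}
\begin{proof}
Hilbert's irreducibility theorem will give (A4) for small $\ell$, and a comparison of
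heights will give it for large $\ell$. The point is to fix the boundary between the two
ranges before choosing $c$.

\emph{Hyperplane sections.} Fix $b \geq 2g_C+1+r$ and embed $C$ in $\PP^n$ by the
complete linear system $|bc_0|$. We index hyperplanes by $t \in \Aff^{n+1}$, and let
$\beta(t)$ be the irreducible equation of the dual hypersurface. Over $\beta \neq 0$,
let $Z$ be the variety of tuples $(t,c_1,\ldots,c_b)$ such that $\sum c_i$ is the
section cut out by $t$. It is a geometrically connected $S_b$-cover by the uniform
position theorem~\cite[III.1]{ACGH}. After scaling $\beta$, its quadratic subcover is
given by $\sqrt{\beta}$.

The same theorem applied to $|bc_0-c_1-c_2|$ shows that $(c_1,c_2):Z \to C \times C$ is
dominant with geometrically irreducible generic fibre. So the pullback $Z_\ell \to Z$ of
$[\ell]:J \to J$ along $c_1-c_2$ is geometrically connected. We shall take $c$ in the
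section cut out by some $t \in \cO_k^{n+1}$.

\emph{Constants.} Let $h$ be the absolute logarithmic height, and let $\hat h$ be the
canonical height attached to a symmetric projective embedding of $J$ over $k$. Let $s$ be
the rank of $\End_k J$, and let $\|\cdot\|$ be the maximum norm for some basis. The
universal hyperplane section is finite over the dual projective space, so there are
constants $\gamma_1,\gamma_2$ with
$$\hat h(c_1-c_2) \leq \gamma_1(h(t)+1), \qquad
\hat h(ea) \leq \gamma_2\|e\|^2\,\hat h(a) \quad (e \in \End_k J,\ a \in J(\Qb)).$$
If $\xi$ has degree $m$ and a prime $q$ ramifies in $\QQ(\xi)$, then $q$ divides the
discriminant of the minimal polynomial of $\xi$ over $\ZZ$. Mahler's bound for that
discriminant gives $\log q \leq m\log m + 2m(m-1)h(\xi)$. So there is $\gamma_3 > 0$ such
that, for all large primes $q$,
\begin{equation}
\label{lower}
\hat h(R) \geq \gamma_3\log q
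\end{equation}
whenever $R \in J(\Qb)$ has degree at most $b!$ over $k$ and $q$ ramifies in the field
generated by some ratio of its coordinates.

By the theorems of Faltings in the form given by Zarhin~\cite[\S 5.4]{Za}, for all large
$\ell$ the $G_k$-module $J[\ell]$ is semisimple and each of its endomorphisms is induced by
an element of $\End_k J$. Fix $\ell_0 \geq 2^s+1$ such that every $\ell > \ell_0$ has these
properties and satisfies $16\gamma_1\gamma_2\ell^{-2/s} < \gamma_3$.

\emph{Choice of $t$.} We impose three kinds of congruence conditions.

First, $C$ has a closed point over $k_\fp$ in the residue disc of $c_0$ at which a local
parameter takes the value $p^{1/r}$. Since $b-r \geq 2g_C+1$, this closed point lies in a
reduced hyperplane section. Every $t$ which is $\fp$-adically close to that hyperplane has a
point as in (A2) in its section. We do the same at $\fp'$ to obtain (A3).

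Second, for all but finitely many primes $\fq$ the hypersurface $\beta = 0$ has a smooth
point over the residue field, by the Lang--Weil estimate. So there is a class modulo $\fq^2$
on which $\beta$ has valuation one. We put $t$ in such a class for one fixed good prime
$\fq_0 \nmid pp'$.

Third, we ask that the fibre over $t$ be irreducible in each of the following finitely many
connected covers: the base change of $Z_\ell$ to $k(J[\ell])$ for $\ell \leq \ell_0$, and,
for $\ell \leq d$, the pullback to the universal hyperplane section of the cover of $C$
defined by the Frattini quotient of $\Gamma(\ell,F_d)$. This is implied by congruences at
finitely many new primes. Indeed, by the Chebotarev and Lang--Weil theorems, one can force
each conjugacy class in each Galois closure to occur as a Frobenius class; compare~\cite{Ek}.

These conditions hold on a class modulo some positive integer. Let $\fq$ be a large good
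prime of degree one, of norm $q$. By the Chinese remainder theorem that class contains a $t$
with $h(t) \leq 3\log q$ such that $\beta(t)$ has valuation one at $\fq$. We fix this $t$.

\emph{Verification.} The third condition gives $\Gal(L/k) = S_b$ and the assertion about
$\Gamma(\ell,F_d)$. Conditions (A2) and (A3) now follow from the first. The third condition
also shows that
\begin{equation}
\label{small}
\delta_\ell(c_1-c_2):G_{L(J[\ell])} \to J[\ell] \text{ is onto for } \ell \leq \ell_0,
\end{equation}
which gives (A4) for these $\ell$. The inertia groups of $L/k$ at $\fq$ contain odd
permutations, so together they generate $S_b$. Hence every field $E$ with
$k \subsetneq E \subseteq L$ is ramified above $\fq$, and likewise above $\fq_0$. As
$k(J[\ell^\infty])$ is unramified at one of these two primes, (A1) follows.

Suppose that (A4) fails for some $\ell > \ell_0$ and some $Q$. Embedding $Q$ in $J[\ell]$, we
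obtain $e \in \End_k J$, not divisible by $\ell$, with $e(c_1-c_2) \in \ell J(L)$. These
properties persist if we multiply $e$ by an integer prime to $\ell$ or change it modulo
$\ell$. By the box principle we may thus assume that $\|e\| \leq 2\ell^{1-1/s}$. Write
$e(c_1-c_2) = \ell R$ with $R \in J(L)$. Then
$$\hat h(R) \leq 16\gamma_1\gamma_2\ell^{-2/s}\log q < \gamma_3\log q.$$
By \eqref{lower} and the ramification of the subfields of $L$, we have $R \in J(k)$. The
transposition $(1\,2)$ then both fixes and negates $e(c_1-c_2)$, so this point is torsion.

Write $e = 3^je'$ with $e'$ not divisible by $3$. The torsion point $e'(c_1-c_2) \in J(L)$ is
$k$-rational, by (A1) applied to its primary components. It too is negated by $(1\,2)$, so it
is killed by $2$ and lies in $3J(L)$. As $e'$ does not kill $J[3]$, this contradicts
\eqref{small}. Thus $c$ is admissible. Since $L$ is ramified at $\fq$, varying $\fq$ gives
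infinitely many points.
\end{proof}

For the rest of the paper $c$ is an admissible point and $x$ is its image in $X$.

\subsection{Covers of prime power degree}

\begin{lem}
\label{inflate}
Let $\Omega/E$ be a Galois extension and $E'/E$ a finite extension linearly disjoint from it,
all inside $\Qb$. Let $Q$ be a finite $G_E$-module on which $G_\Omega$ acts trivially. A class
in $H^1(E',Q)$ which vanishes over $E'\Omega$ is the restriction of a class in $H^1(E,Q)$.
\end{lem}
\begin{proof}
The class is inflated from $\Gal(E'\Omega/E')$, and this group maps isomorphically onto
$\Gal(\Omega/E)$.
\end{proof}

\begin{lem}
\label{kummer}
Let $\Omega/k$ be a Galois extension not containing $L$. Let $\phi$ be a continuous
homomorphism from $\pi_1(C_\Omega)$ onto a pronilpotent group $\Pi$, trivial on
$D_{c_0} \cap \pi_1(C_\Omega)$. Suppose that $k(J[\ell]) \subseteq \Omega$ for every $\ell$
dividing the order of $\Pi$. Then $\phi$ maps $G_{L\Omega} \leq D_c$ onto $\Pi$.
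\end{lem}
\begin{proof}
It suffices to prove surjectivity onto the maximal elementary abelian $\ell$-quotient of $\Pi$
for each such $\ell$. The map to that quotient factors through the homomorphism
$\pi_1(C_\Omega) \to J[\ell]$ which classifies the pullback of $[\ell]$ along
$z \mapsto z-c_0$. So we must show that the image $B$ of
$\delta_\ell(c-c_0):G_{L\Omega} \to J[\ell]$ is all of $J[\ell]$.

The group $B$ is stable under $G_L$, hence under $G_k$ by (A1). Put $Q = J[\ell]/B$ and
$E = L \cap \Omega$. By Lemma~\ref{inflate}, the image of $\delta_\ell(c-c_0)$ in $H^1(L,Q)$
comes from $H^1(E,Q)$, so it is fixed by $\Gal(L/E)$. This is a nontrivial normal subgroup of
$S_b$, so it contains an element taking $c_1$ to $c_2$. Hence $\delta_\ell(c_1-c_2)$ vanishes in
$H^1(L,Q)$, and $Q = 0$ by (A4).
\end{proof}

\begin{lem}
\label{primepower}
Let $V$ be a Galois cover of $X \setminus \{x\}$ such that the image of $F_C$ in its group has
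prime power order. Then $V$ has no unit.
\end{lem}
\begin{proof}
Let $\ell$ be the prime. We first check that the geometric part of $\Gamma(\ell,F_C)$ is
pro-$\ell$. Let $W_C$ be the preimage of $W$ in $C \times C$. It is fibred over $C$, and $F_C$ is
the fundamental group of its geometric fibre, which is $C$ with an orbit of $\Gal(C/X)$ removed.
The group $\pi_1(W_{C,\Qb})$ maps onto $\pi_1(C_\Qb)$. Using the second projection one sees that
it acts trivially on $F/F_C$ and on the quotient $H_1(C_\Qb,\FF_\ell)$ of $H_1(F_C,\FF_\ell)$. It
also fixes the classes of the loops around the punctures, which span the kernel of that quotient
map. So it acts unipotently on the Frattini quotient of $F_C/N$, and therefore through a
pro-$\ell$ group on $F_C/N$. The automorphisms of $F/N$ which are trivial on $F_C/N$ and on $F/F_C$
also form a pro-$\ell$ group. This proves the claim.

Let $\Omega$ be the compositum of $k(J[\ell])$ and the fixed field of the kernel of
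$G_k = D_{c_0} \to \Gamma(\ell,F_C)$. It is unramified at one of $\fp$ and $\fp'$, while $L$ is
ramified at both. By Lemma~\ref{kummer} the image of $D_c$ contains the geometric part, and
Lemma~\ref{full} applies.
\end{proof}

\subsection{Nilpotent covers}

In this subsection $Y \to X_\Qb$ is an \'etale cover which is defined by a characteristic subgroup
of $\pi_1(X_\Qb)$ and dominates $C$, and $H = \Gal(Y/C)$ is nilpotent. We give $Y$ the model over
$k$, as a cover of $C$, which has a rational point above $c_0$. Write $H = P \times H'$ with $P$ the
Sylow $p$-subgroup, and put
$$G = \Gal(Y/X), \qquad G' = G/P, \qquad Y' = Y/P.$$
The order of $G'$ is prime to $p$. Let $J_Y$ and $J'$ be the Jacobians of $Y$ and $Y'$.

Let $\Omega$ be the Galois extension of $k$ generated by the points of $Y$ above $x_0$, by
$J_Y[p^\infty]$, and by $J[\ell]$ for all primes $\ell$. The elements of $G$ and the points of
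$J'[p]$ are defined over $\Omega$.

\begin{lem}
\label{disjoint}
The field $\Omega$ does not contain $L$.
\end{lem}
\begin{proof}
Let $\Sigma$ be a Sylow pro-$r$ subgroup of $\Gal(\overline{K'}/K')$. By (A3) it acts nontrivially
on $L$. We show that it acts trivially on $\Omega$.

It fixes $J[\ell]$ for $\ell \neq p'$ by good reduction, and it fixes $J[p']$ by the choice of $r$.
Automorphisms of a finitely generated pro-$p'$ group which are trivial on its Frattini quotient form
a pro-$p'$ group. So $\Sigma$, acting by means of $c_0$, is trivial on the maximal pro-$p'$ quotient
of $\pi_1(C_\Qb)$.

Write $Y = Y_1 \times_C Y_2$, where $Y_1/C$ has degree a power of $p'$ and $Y_2/C$ has degree prime
to $p'$. Over $\cO_{K'}$ the cover $Y_2$ extends to a finite \'etale cover $\cY_2$ of the smooth model
$\cC$ of $C$~\cite[X]{SGA1}. So $\Sigma$ fixes the points of $Y_2$ above any point of $C(k)$. It acts
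on the corresponding fibre of $Y_1$ through a homomorphism to a $p'$-group, which must be trivial.
Thus $\Sigma$ fixes the points of $Y$ above $x_0$.

The $p'$-torsion of the Jacobian of $Y_1$ is a subquotient of the maximal pro-$p'$ quotient of
$\pi_1(C_\Qb)$. It therefore generates a finite extension $K''/K'$ fixed by $\Sigma$. An abelian
variety whose $p'$-torsion is rational need not be semistable at a prime above $p'$, so we use a second
torsion level. Let $\Sigma_0$ be the image of $\Sigma$ in the automorphism group of the stable reduction
$\overline{Y}_1$ of $Y_1$. We claim that $\Sigma_0$ is trivial.

Put $P_1 = \Gal(Y_1/C)$ and take $\sigma \in \Sigma$. It commutes with $P_1$, and it acts on
$\overline{Y}_1$ with order a power of $r$. Let $\cY_1$ be the stable model over the valuation ring of
$\overline{K'}$. Since $\sigma$ acts trivially on the $p'$-adic Tate module of the Jacobian of $Y_1$, it
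acts trivially on the associated Weil--Deligne representation. For an abelian variety, the traces of
inertia on the Weil--Deligne representations of the Tate modules are integers independent of the prime,
including the residue characteristic (see~\cite[IX]{SGA7} and~\cite{CI,No}). Hence $\sigma$ acts
unipotently on every $\ell$-adic Tate module with $\ell \neq p'$. The elements of inertia with this
property form the Galois group of the minimal extension of $K'$ over which the Jacobian is
semistable~\cite[IX]{SGA7}. Enlarging $K''$ by this extension, which $\Sigma$ fixes, we find that $Y_1$
is semistable over $K''$~\cite[Theorem~2.4]{DM}. In particular $\Sigma_0$ is trivial.

Now take $\cY_1$ to be the regular semistable model of $Y_1$ over $\cO_{K''}$. The map $Y_1 \to C$ extends
to $\cY_1 \to \cC$, because the special fibre of $\cC$ is not a rational curve. Then
$\cY_1 \times_\cC \cY_2$ is \'etale over $\cY_1$, so it is a semistable model of $Y$. Consequently
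$\Gal(\overline{K'}/K'')$ acts unipotently on the $p$-adic Tate module of $J_Y$, and hence through a
pro-$p$ group. As $r \neq p$, the group $\Sigma$ fixes $J_Y[p^\infty]$.
\end{proof}

Choose $y \in Y(\Qb)$ above $c$, and let $y'$ be its image in $Y'$. By Lemmas~\ref{disjoint}
and~\ref{kummer}, the action on $y$ identifies $\Gal(\Omega(y)/\Omega(c))$ with $H$. Moreover
$[\Omega(c):\Omega] = b$, because $\Gal(L/L \cap \Omega)$ contains $A_b$.

For a subgroup $A \leq G$ let $\nu_A \in \ZZ[G]$ be the sum of its elements. The element $\nu_{H'}$ is
central. For $\alpha \in \ZZ[G]$ of degree zero we regard the divisors $\alpha y$ and $\alpha y'$ as points
of $J_Y$ and $J'$.

\begin{lem}
\label{divisible}
Suppose that the restriction of $Y$ to $X \setminus \{x\}$ has a unit. Then there is a nonzero subspace
$I \leq \FF_p[G']$, stable under right multiplication by $H'$, such that every element of $I$ has a lift
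$\alpha \in \ZZ[G]$ of degree zero with $\alpha y' \in pJ'(\Omega(y'))$.
\end{lem}
\begin{proof}
Let $T$ be the set of $\alpha \in \ZZ[G]$ of degree zero for which $\alpha y$ is torsion. It is a nonzero
left ideal, and $\ZZ[G]/T$ is torsion free. If $\sigma \in G_{\Omega(c)}$ takes $y$ to $\eta y$ with
$\eta \in H$, then it takes $\alpha y$ to $\alpha\eta y$. So $T$ is stable under right multiplication by
$H$. Also $\nu_{H'}T = 0$. For otherwise $Y/H'$ would carry a nonzero torsion divisor supported above $x$,
contrary to Lemma~\ref{primepower}.

The $p$-group $P$ has nonzero invariants in $T/pT \leq \FF_p[G]$ under left multiplication. These
invariants are $\nu_PI$ for a nonzero subspace $I \leq \FF_p[G']$. This subspace is stable under right
multiplication by $H'$ and is killed by $\nu_{H'}$. In particular its elements have degree zero, and so
admit lifts of degree zero.

Let $\alpha$ be such a lift. Then $\nu_P\alpha = \tau + p\alpha'$ with $\tau \in T$ and $\alpha'$ of degree
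zero. If $\pi:Y \to Y'$ is the quotient map, we get
$$\pi^*(\alpha y') = \tau y + p\,\alpha' y \in pJ_Y(\Omega(y)),$$
because $\tau y$ is torsion and $J_Y[p^\infty]$ is rational over $\Omega$. So the homomorphism
$$f_\alpha = \delta_p(\alpha y'):G_{\Omega(y')} \to J'[p]$$
maps $G_{\Omega(y)}$ into $\ker\pi^*$. Note that $f_\alpha$ is additive in $\alpha$ and depends only on the
image of $\alpha$ in $\FF_p[G']$. In particular its values are killed by $\nu_{H'}$.

On the other hand, $\ker\pi^*$ consists of the line bundles attached to characters of $P$. Since
$Y = Y' \times_C (Y/H')$, these are pulled back from $C$. So $\nu_{H'}$ acts on them as multiplication by
$|H'|$, which is prime to $p$. Hence $f_\alpha$ vanishes on $G_{\Omega(y)}$ and factors through
$\Gal(\Omega(y)/\Omega(y')) = P$.

If $\sigma \in G_{\Omega(c)}$ takes $y$ to $\eta y$ with $\eta \in H'$, then
$f_{\alpha\eta}(\sigma\rho\sigma^{-1}) = f_\alpha(\rho)$ for all $\rho$. As $H'$ centralizes $P$, this says
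that $f_{\alpha\eta} = f_\alpha$. Summing over $\eta$ gives $|H'|f_\alpha = f_{\alpha\nu_{H'}} = 0$, so
$f_\alpha = 0$.
\end{proof}

\begin{lem}
\label{nilpotent}
The restriction of $Y$ to $X \setminus \{x\}$ has no unit.
\end{lem}
\begin{proof}
Suppose that it has one, and let $I$ and $\alpha$ be as in Lemma~\ref{divisible}. Let
$k_1 \subseteq \Omega$ be generated over $k$ by the points of $Y'$ above $x_0$, so that the action of $G'$ is
defined over $k_1$. The point $y'$ has degree $b|H'|$ over $\Omega$, and at most this degree over $k_1$. So
$k_1(y')$ is linearly disjoint from $\Omega$ over $k_1$. By Lemma~\ref{inflate}, $\delta_p(\alpha y')$ is the
restriction of a class in $H^1(k_1,J'[p])$. For $\sigma \in G_{k_1}$, the class $\delta_p(\alpha\,\sigma y')$
is a restriction of the same class. Hence
\begin{equation}
\label{difference}
\alpha\,\sigma y' - \alpha y' \in pJ'(k_1(y',\sigma y')).
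\end{equation}

Now use the embedding in (A2). Since $Y'/C$ is Galois of degree prime to $p$, it extends to a finite \'etale
cover $\cY'$ of the smooth model of $C$ over $\cO_K$. Thus $k_1 \subseteq K$ and
$y' \in \cY'(\cO_K[\varpi])$. Choose $\sigma \in \Gal(\overline{K}/K)$ with $\sigma\varpi = \zeta\varpi$, where
$\zeta$ is a primitive $r$-th root of unity. As $r > 2g_C$, reduction modulo $\varpi^{2g_C}$ maps
$\cO_K[\varpi]$ onto
$$\Lambda = \Fb_p[\varpi]/(\varpi^{2g_C}).$$
Let $\overline{Y}'$ and $\overline{J}'$ be the special fibres. The group $\overline{J}'(\Lambda)$ is the direct
product of $\overline{J}'(\Fb_p)$ and the kernel of reduction modulo $\varpi$. That kernel is killed by $p$,
since $[p]$ factors through Frobenius and $\varpi^p = 0$ in $\Lambda$. The point in \eqref{difference} reduces
to an element of the kernel which is a multiple of $p$, and so to zero. Therefore
\begin{equation}
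\label{jets}
\alpha\,\sigma y' = \alpha y' \quad \text{in } \overline{J}'(\Lambda).
\end{equation}

Let $U = H^0(\overline{Y}',\Omega^1)$. By the Chevalley--Weil formula, the regular differentials on the generic
fibre contain $g-1 \geq 1$ copies of the regular representation of $G'$. Since $p \nmid |G'|$, the algebra
$\FF_p[G']$ acts faithfully on $U$. So the sum of the spaces $\alpha^*U$, over all elements of $I$, is nonzero.
It is stable under $H'$, because $(\alpha\eta)^* = \eta^*\alpha^*$. If all its members vanished to order at
least $2g_C-1$ at the reduction of $y'$, they would do so at all $|H'|$ translates of that point. This is
impossible, as the canonical degree of $\overline{Y}'$ is $(2g_C-2)|H'|$. We may therefore choose $\alpha$ and
$\psi \in \alpha^*U$ such that $\psi$ has order $m \leq 2g_C-2$ there.

The form $\psi$ is the pullback of an invariant differential under the morphism
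$\overline{Y}' \to \overline{J}'$ given by $w \mapsto \alpha w$. By \eqref{jets}, it has the same pullback along
the two $\Lambda$-points $y'$ and $\sigma y'$. By (A2) these pullbacks have the form
$$(a\varpi^m + \cdots)\,d\varpi \quad \text{and} \quad (a\zeta^{m+1}\varpi^m + \cdots)\,d\varpi,
\qquad a \neq 0,$$
in $\Omega^1_{\Lambda/\Fb_p} = (\Fb_p[\varpi]/(\varpi^{2g_C-1}))\,d\varpi$. They are different, because
$0 < m+1 < r$ and $\zeta$ has order $r$ in $\Fb_p^\times$. This contradiction proves the lemma.
\end{proof}

It remains to put the pieces together.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $c$ be one of the infinitely many points given by Lemma~\ref{exist}, and let $x$ be its image in $X$. Let
$V$, $G$ and $H$ be as in the theorem.

In case (c), the preimage of $H$ in $F$ contains $F_d$, so Lemma~\ref{full} applies. In case (b), the cover
$V/H$ is unramified of degree at most $d$, so it is dominated by $C$. Then $F_C$ maps into $H$, and
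Lemma~\ref{primepower} applies.

In case (a), $G$ is a quotient of $\pi_1(X_\Qb)$, and $\pi_1(C_\Qb)$ maps into $H$. Intersect the kernel of
$\pi_1(C_\Qb) \to H$ with its finitely many images under automorphisms of $\pi_1(X_\Qb)$. The result is an open
characteristic subgroup of $\pi_1(X_\Qb)$. The cover $Y$ which it defines dominates both $V$ and $C$, and
$\Gal(Y/C)$ is nilpotent. By Lemma~\ref{nilpotent} the restriction of $Y$ to $X \setminus \{x\}$ has no unit,
and so neither has $V$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACGH} E. Arbarello, M. Cornalba, P. Griffiths and J. Harris, \emph{Geometry of Algebraic Curves, I},
Springer, 1985.

\bibitem{Bi} Yu. Bilu, Effective analysis of integral points on algebraic curves, \emph{Israel J. Math.}
\textbf{90} (1995), 235--252.

\bibitem{Co} R. Coleman, Ramified torsion points on curves, \emph{Duke Math. J.} \textbf{54} (1987), 615--640.

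\bibitem{CI} R. Coleman and A. Iovita, The Frobenius and monodromy operators for curves and abelian varieties,
\emph{Duke Math. J.} \textbf{97} (1999), 171--215.

\bibitem{DM} P. Deligne and D. Mumford, The irreducibility of the space of curves of given genus,
\emph{Publ. Math. IH\'ES} \textbf{36} (1969), 75--109.

\bibitem{DDMS} J. Dixon, M. du Sautoy, A. Mann and D. Segal, \emph{Analytic Pro-$p$ Groups}, second edition,
Cambridge University Press, 1999.

\bibitem{Ek} T. Ekedahl, An effective version of Hilbert's irreducibility theorem, \emph{S\'eminaire de
Th\'eorie des Nombres, Paris 1988--1989}, Birkh\"auser, 1990, 241--249.

\bibitem{SGA1} A. Grothendieck et al., \emph{Rev\^etements \'etales et groupe fondamental} (SGA 1), Lecture
Notes in Math. 224, Springer, 1971.

\bibitem{SGA7} A. Grothendieck et al., \emph{Groupes de monodromie en g\'eom\'etrie alg\'ebrique} (SGA 7 I),
Lecture Notes in Math. 288, Springer, 1972.

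\bibitem{Ho} Y. Hoshi, Galois-theoretic characterization of isomorphism classes of monodromically full
hyperbolic curves of genus zero, \emph{Nagoya Math. J.} \textbf{203} (2011), 47--100.

\bibitem{LP} A. Landesman and B. Poonen, Obstructions to applying the Baker--Bilu method for determining
integral points on curves, arXiv:2306.11799.

\bibitem{Ma} M. Matsumoto, Difference between Galois representations in automorphism and outer-automorphism
groups of a fundamental group, \emph{Proc. Amer. Math. Soc.} \textbf{139} (2011), 1215--1220.

\bibitem{No} R. Noot, The $p$-adic representation of the Weil--Deligne group associated to an abelian variety,
\emph{J. Number Theory} \textbf{172} (2017), 301--320.

\bibitem{Ri} K. Ribet, Kummer theory on extensions of abelian varieties by tori, \emph{Duke Math. J.}
\textbf{46} (1979), 745--761.

\bibitem{Se} J.-P. Serre, \emph{Lectures on the Mordell--Weil Theorem}, Vieweg, 1989.

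\bibitem{Si} J. Silverman, Lower bounds for height functions, \emph{Duke Math. J.} \textbf{51} (1984), 395--403.

\bibitem{Za} Yu. Zarhin, A finiteness theorem for unpolarized abelian varieties over number fields with
prescribed places of bad reduction, \emph{Invent. Math.} \textbf{79} (1985), 309--321.

\end{thebibliography}

\end{document}
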